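\documentclass[reqno]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\N{\mathbb{N}}
\def\Lang{\mathscr{L}}
\def\M{\mathscr{M}}
\def\T{\mathbf{T}}
\def\B{\mathbf{B}}
\def\U{\mathbf{U}}
\def\V{\mathbf{V}}
\def\FV{\mathrm{FV}}
\def\Cn{\mathrm{Cn}}
\def\On{\mathrm{On}}
\def\epom{\epsilon_0\cdot\omega}
\newcommand{\ucl}[1]{\mathrm{ucl}(#1)}
\newcommand{\str}[1]{\mathrm{Str}(#1)}
\newcommand{\case}[1]{\par\smallskip\noindent\textbf{Case #1:}}

\begin{document}

\title{Self-truth without ordinal collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alexander proved that there are true r.e.~theories, indexed by any r.e.~well-founded
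partial order, each of which states its own truth along with the truth and the
G\"odel numbers of the theories below it. We give a short proof by descent on the
nesting depth of operators. It needs none of Carlson's results on
$\Sigma_1$-elementarity in the ordinals, and it works under a weaker hypothesis on
the background axioms.
\end{abstract}

\section{Introduction}

Our subject is the problem of showing that a theory which calls itself true really is true.

A truthful machine with enough logic, arithmetic and self-reflection cannot know both
its truthfulness and its code; see Reinhardt \cite{reinhardt}. Confirming a conjecture
of Reinhardt, Carlson \cite{carlson2000} showed that it can know its truthfulness
together with the mere existence of a code. Alexander extended this to families of
theories. The main theorem of \cite{alexander}, its Second Consistency Result
(Section 8 there), provides true theories $(T_i)_{i\in\omega}$ such that $T_i$ states
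the truth of $T_j$ for $j\preceq i$ and a G\"odel number of $T_j$ for $j\prec i$.
They may include any background axioms that are \emph{stratifiable-r.e.-generic}.

Both proofs attach ordinal superscripts to the operators, collapse derivations using
the analysis of the relation $\leq_1$ in \cite{carlson1999}, and transfer truth back to
the original language. With several theories, the induction must also carry finite
sets of \emph{stratifiers}. The closest earlier simplification we know of is
\cite{fast}. It avoids \cite{carlson1999}, but it treats one theory, weakens the
deduction schema and gives up introspection.

We prove Alexander's theorem in full, with no collapse theorem, no stratification of
proofs and no stratifiers. There are three steps.
\begin{enumerate}
\item The background axioms can be ranked so that each is true whenever the theories
it speaks of contain the earlier ones (Lemma \ref{ranking}). This is the only use of
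the hypothesis, and superscripts are not seen again.
\item Any theory built in such a well-founded way is true, even if each axiom is only
checked against theories that are \emph{already assumed true} (Theorem \ref{iteration}).
\item The self-truth schema passes that check trivially, so the theorem follows by
induction along $\prec$ (Theorem \ref{main}).
\end{enumerate}
The argument also reproves Reinhardt's conjecture and lifts two restrictions on the
background axioms exhibited in \cite{alexander} (Corollary \ref{common}).

Some ingredients are borrowed. The logic and the erasing of superscripts are from
\cite{carlson2000}. Nesting depth is used in \cite{fast}. Generic background axioms,
the use of the Recursion Theorem, and the idea of a $\prec$-induction that lets higher
operators be reinterpreted are from \cite{alexander}. The induction in Lemma
\ref{descent} is patterned on Gentzen's passage from transfinite induction up to
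$\alpha$ to transfinite induction up to $\omega^\alpha$ \cite{gentzen}.

\section{Preliminaries}

A \emph{theory} is any set of sentences, $\ucl\phi$ is any universal closure of $\phi$,
and $\overline m$ is the numeral for $m$. As usual, $W_n$ is the $n$th r.e.~set,
$\ulcorner\phi\urcorner$ is the G\"odel number of $\phi$, and
$\langle\bullet,\bullet,\bullet\rangle$ is a computable bijection $\N^3\to\N$.
Inside formulas, $W$ and $\langle\bullet,\bullet,\bullet\rangle$ abbreviate their
arithmetical definitions. Implications associate to the right.

\begin{definition}
(The Base Logic)
The language $\Lang$ is that of Peano arithmetic with unary connectives $K_i$
($i\in\omega$), called \emph{operators}.\footnote{In \cite{alexander}, $\Lang$ is written
$\Lang_{\mathrm{PA}}(\omega)$ and $K_i$ is written $\T_i{\vDash}$.}
A \emph{structure} for a language with operators is a first-order structure together
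with a truth value for each formula $K\phi$ ($K$ an operator) under each assignment $s$.
This value must depend on $s$ only at the free variables of $\phi$ and must be unchanged
by renaming bound variables. Moreover, substituting a substitutable variable $y$ for $x$
must have the same effect as resetting $s(x)$ to $s(y)$.
Validity and entailment refer to all such structures, and $\Cn(X)$ is the set of
sentences entailed by $X$.
\end{definition}

This is first-order logic in disguise. Read $K\phi$ as an atomic formula whose
arguments are the free occurrences of variables in $\phi$, and whose predicate symbol
is what remains of $K\phi$, up to renaming bound variables, when these are blanked out.
Hence entailment is compact and validity is r.e., facts we use without comment.

\begin{definition}
For an assignment $s$ into $\N$, let $\phi^s$ be the sentence obtained by putting
$\overline{s(x)}$ for each free variable $x$ of $\phi$.
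A \emph{family} $\B=(B_i)_{i\in\omega}$ is a sequence of theories. It is \emph{r.e.}~if
the relation $\phi\in B_i$ is r.e., and inclusion of families is meant coordinatewise.
The structure $\M_\B$ has standard arithmetic, and
\[
\M_\B\models K_i\phi[s]\quad\mbox{iff}\quad B_i\models\phi^s.
\]
The family $\B$ is \emph{true} if $\M_\B\models B_i$ for all $i$.
\end{definition}

Since every number has a numeral, induction on $\phi$ gives
\begin{equation}
\label{subst}
\M_\B\models\phi[s]\quad\mbox{iff}\quad\M_\B\models\phi^s.
\end{equation}

\begin{definition}
We name the following $\Lang$-schemas.
\begin{itemize}
\item (Assigned Validity) $\phi^s$, for $\phi$ valid and $s$ an assignment.
\item ($i$-Validity) $\ucl{K_i\phi}$, for $\phi$ valid.
\item ($i$-Deduction) $\ucl{K_i(\phi\rightarrow\psi)\rightarrow K_i\phi\rightarrow K_i\psi}$.
\item ($i$-Truth) $\ucl{K_i\phi\rightarrow\phi}$.
\end{itemize}
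A theory $X$ is \emph{$K_i$-closed} if $\phi\in X$ implies $K_i\phi\in X$. It is
\emph{$i$-normal} if, in addition, it contains the first three schemas and $X=\Cn(X)$.
A family $\B$ is \emph{normal} if each $B_i$ is $i$-normal.
\end{definition}

\begin{lemma}
\label{basic}
\leavevmode
\begin{enumerate}
\item Every $\M_\B$ satisfies Assigned Validity and $i$-Deduction.
\item If $B_i$ contains Assigned Validity, then $\M_\B$ satisfies $i$-Validity.
\item If $\M_\B\models B_i$, then $\M_\B$ satisfies $i$-Truth.
\item If $X$ is $K_i$-closed and contains Assigned Validity, $i$-Validity and
$i$-Deduction, then $\Cn(X)$ is $i$-normal.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts 1--3 are immediate from the definition of $\M_\B$ and \eqref{subst}.
For part 4, let $\phi\in\Cn(X)$, so that
$\sigma_1\rightarrow\cdots\rightarrow\sigma_m\rightarrow\phi$ is valid for some
$\sigma_1,\ldots,\sigma_m\in X$. Then $X$ contains
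$K_i(\sigma_1\rightarrow\cdots\rightarrow\sigma_m\rightarrow\phi)$ and
$K_i\sigma_1,\ldots,K_i\sigma_m$, so $X\models K_i\phi$ by $i$-Deduction.
\end{proof}

\section{Generic Axioms}

Here is all that we will ask of the background axioms.

\begin{definition}
\label{rankedgeneric}
A \emph{ranking} of a set $X$ of syntactic objects assigns an ordinal to each member of
$X$ so that, for every ordinal $\alpha$, the set $X_{<\alpha}$ of members of rank
$<\alpha$ is r.e.

An r.e.~family $\T^0$ of $\Lang$-theories is \emph{ranked-generic} if each $T^0_i$ has a
ranking with the following property. If $\sigma\in T^0_i$ has rank $\alpha$, then
$\M_\B\models\sigma$ for every normal r.e.~family $\B$ such that
\[
B_i\supseteq(T^0_i)_{<\alpha}\qquad\mbox{and}\qquad B_k\supseteq T^0_k\mbox{ for all }k\neq i.
\]
\end{definition}

The rest of this section checks that the hypothesis of \cite{alexander} implies this
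one. We must first recall that hypothesis.

\begin{definition}
\label{stratifiable}
(From \cite{alexander})
Extend $\Lang$ by operators $K_i^\alpha$ for $i\in\omega$ and $\alpha<\epom$, using the
usual computable ordinal notations. Let $\On(\phi)$ be the set of superscripts in $\phi$,
and let $\phi^-$ be $\phi$ with them erased. For a theory $U$, put
$U^-=\{\phi^-:\phi\in U\}$ and $U\cap\alpha=\{\phi\in U:\On(\phi)\subseteq\alpha\}$.
\begin{enumerate}
\item The \emph{$i$-stratified} formulas are built by Boolean connectives and quantifiers
from atomic formulas, $\Lang$-formulas $K_k\psi$ with $k\neq i$, and formulas
$K_i^\alpha\psi$ with $\psi$ $i$-stratified and $\On(\psi)\subseteq\alpha$.
\item Recursively, $\alpha\leq_1\beta$ means that $\alpha\leq\beta$ and
$(\alpha,\leq,\leq_1)$ is a $\Sigma_1$-elementary substructure of $(\beta,\leq,\leq_1)$.
A \emph{covering} is a strictly increasing partial map from $\epom$ to itself that
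preserves $\leq_1$.
\item A set $U$ of $i$-stratified sentences is \emph{$i$-unistratified} if, for each
$\phi\in U$ and each covering $h$ defined throughout $\On(\phi)$, it contains the result
$h(\phi)$ of applying $h$ to the superscripts of $\phi$.
\item Such a $U$ is \emph{$i$-straticlosed} if it also contains all $i$-stratified
sentences of the forms
\begin{align*}
&\mbox{(a) }K_i^\alpha\phi\quad(\phi\in U),
&&\mbox{(b) }\ucl{K_i^\alpha\phi}\quad(\phi\mbox{ valid}),\\
&\mbox{(c) }\ucl{K_i^\alpha(\phi\rightarrow\psi)\rightarrow K_i^\alpha\phi\rightarrow K_i^\alpha\psi},
&&\mbox{(d) }\ucl{K_i^\alpha\phi\leftrightarrow K_i^\beta\phi}\quad(\alpha\leq_1\beta).
\end{align*}
A family $\U$ is \emph{straticlosed} if each $U_i$ is $i$-straticlosed.
\item The structure $\M_{\str\U}$ has standard arithmetic. It satisfies $K_i\phi[s]$ iff
$U_i^-\models\phi^s$, and $K_i^\alpha\phi[s]$ iff $U_i\cap\alpha\models\phi^s$.
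\end{enumerate}
\end{definition}

For $\T^0$ to be \emph{stratifiable-r.e.-generic}, \cite[Section 7]{alexander} requires an
r.e.~family $\V$, with each $V_i$ $i$-unistratified and $V_i^-=T^0_i$, such that
\begin{equation}
\label{hyp}
\M_{\str\U}\models V_i\quad\mbox{for every $i$ and every straticlosed r.e.~family }\U\supseteq\V.
\end{equation}
It actually requires more: the same must hold for certain variants $\M^I_{\str\U}$,
indexed by finite sets $I$ of stratifiers. Condition \eqref{hyp} is the case
$I=\emptyset$, and we use no other case. About $\leq_1$ we use only that it is contained
in $\leq$.

\begin{lemma}
\label{ranking}
Every stratifiable-r.e.-generic family is ranked-generic.
\end{lemma}

\begin{proof}
First note that erasing superscripts preserves validity and entailment. Indeed, any
$\Lang$-structure expands to the larger language by giving each formula $K\psi$ the
value of $(K\psi)^-$, and then every formula $\phi$ has the value of $\phi^-$.
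In particular, entailment between $\Lang$-sentences is the same in both languages.

Let $\T^0$ and $\V$ be as above. Give $\sigma\in T^0_i$ as its rank the least $\alpha$
with $\sigma\in(V_i\cap\alpha)^-$. This is a ranking because $V_i$ is r.e.~and the
order on superscripts is decidable. Now let $i,\sigma,\alpha,\B$ be as in Definition
\ref{rankedgeneric}, and write $\sigma=\tau^-$ with $\tau\in V_i\cap\alpha$.
For each $k$, let $U_k$ be the closure of
\[
V_k\cup\{\phi\,:\,\phi\mbox{ is a $k$-stratified sentence and }\phi^-\in B_k\}
\]
under the steps $\phi\mapsto K_k^\gamma\phi$ with $\On(\phi)\subseteq\gamma$.
Both displayed sets are $k$-unistratified, the second because $h(\phi)^-=\phi^-$.
So is $U_k$, because $h(K_k^\gamma\phi)=K_k^{h(\gamma)}h(\phi)$.
Sentences of the forms (b), (c) and (d) erase to instances of $k$-Validity, instances of
$k$-Deduction and valid sentences, all of which lie in $B_k$.
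Thus $\U\supseteq\V$ is straticlosed and r.e., and $\M_{\str\U}\models\tau$ by \eqref{hyp}.

To conclude that $\M_\B\models\sigma$, it suffices to show that each outermost
subformula of $\tau$ beginning with an operator has, under every assignment $s$, the same
value in $\M_{\str\U}$ as its erasure has in $\M_\B$.

\case1 The subformula is an $\Lang$-formula $K_k\psi$ with $k\neq i$.
We have $U_k^-\subseteq B_k$, since $B_k$ contains $V_k^-$ and is $K_k$-closed.
Every $\Lang$-sentence is the erasure of a $k$-stratified one (attach increasing finite
superscripts, from the inside out, to those $K_k$ not in the scope of any $K_l$ with
$l\neq k$). So $U_k^-=B_k$, and the values agree.

\case2 The subformula is $K_i^\gamma\psi$. Then $\gamma<\alpha$, so
$(V_i\cap\gamma)^-\subseteq(T^0_i)_{<\alpha}\subseteq B_i$. As $B_i$ is $K_i$-closed,
$(U_i\cap\gamma)^-\subseteq B_i$. Hence $U_i\cap\gamma\models\psi^s$ implies
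$B_i\models(\psi^-)^s$. Conversely, if $B_i\models(\psi^-)^s$, then $(\psi^s)^-\in B_i$,
and so $\psi^s$ is itself a member of $U_i\cap\gamma$.
\end{proof}

\section{Descent}
\label{descentsection}

Throughout this section, an index $i$ and $\Lang$-theories $B_k$ ($k\neq i$) are fixed.
For an $\Lang$-theory $X$, we write $\M_X$ for the structure of the family that has $X$
in place $i$ and $B_k$ in each other place $k$. We call $X$ \emph{true} if $\M_X\models X$.

\begin{definition}
A \emph{rule} $\Delta/\phi$ consists of a finite set $\Delta$ of sentences and a sentence
$\phi$. An axiom is regarded as a rule with $\Delta=\emptyset$. For a set $R$ of rules,
$R(X)$ is the least theory $Z\supseteq X$ such that $Z=\Cn(Z)$ and such that $\phi\in Z$
whenever $\Delta/\phi\in R$ and $\Delta\subseteq Z$. A theory $Z$ is \emph{$R$-closed}
if $R(Z)=Z$. The rule $\Delta/\phi$ is \emph{justified by $R$} if $\M_Z\models\phi$ for
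every true r.e.~$R$-closed theory $Z\supseteq\Delta$.
\end{definition}

\begin{theorem}
\label{iteration}
(The Iteration Theorem)
Suppose a set $R$ of rules has a ranking in which every rule of rank $\alpha$ is
justified by $R_{<\alpha}$. Then $R(\emptyset)$ is true.
\end{theorem}

\subsection{Motivation for Descent}

Adding a true sentence to a theory changes the meaning of $K_i$, and may thereby falsify
sentences that used to be true. However, a sentence with $K_i$ nested $d$ deep only
speaks of theorems of smaller depth. While those are held fixed, true sentences of depth
$d$ can be added freely. So we will study ways of extending a theory by one level of depth.

The obstacle is that deep axioms have shallow consequences, which disturb the levels we
meant to hold fixed. Lemma \ref{descent} removes this obstacle one level at a time.
A single rule has finite depth, so finitely many applications will reach the bottom.

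\subsection{Formal Details}

\begin{definition}
Atomic formulas and formulas $K_k\phi$ with $k\neq i$ have \emph{depth} $0$.
The depth of $K_i\phi$ is one more than that of $\phi$. A Boolean combination or
quantification has the largest depth among its immediate subformulas.
Let $L_d$ be the set of sentences of depth $<d$; thus $L_0=\emptyset$.
\end{definition}

Substituting numerals does not change depth. Consequently:
\begin{equation}
\label{local}
\mbox{If $\Cn(X)\cap L_d=\Cn(Y)\cap L_d$, then $\M_X$ and $\M_Y$ agree on $L_{d+1}$.}
\end{equation}

\begin{definition}
A \emph{$d$-extender} is a map $A$ from subsets of $L_d$ to subsets of $L_{d+1}$ such that:
\begin{enumerate}
\item $X\subseteq A(X)=\Cn(A(X))\cap L_{d+1}$.
\item $A(X)=\bigcup\{A(\Delta):\Delta\subseteq X\mbox{ finite}\}$, and the relation
$\phi\in A(\Delta)$, for finite $\Delta$, is r.e.
\end{enumerate}
We write $A\leq A'$ if $A(X)\subseteq A'(X)$ for all $X$. The least $d$-extender is
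$C_d(X)=\Cn(X)\cap L_{d+1}$. A set $X\subseteq L_d$ is \emph{$A$-closed} if
$A(X)\cap L_d=X$. An \emph{$A$-base} is a true r.e.~$A$-closed set.
\end{definition}

By condition 2, extenders are monotone, commute with unions of chains, and send r.e.~sets
to r.e.~sets. (Chains are always nonempty.) If $A\leq A'$, then every $A'$-closed set is
$A$-closed, and so every $A'$-base is an $A$-base.

\begin{definition}
\label{safe}
The \emph{safe} $d$-extenders form the smallest class of $d$-extenders such that:
\begin{enumerate}
\item[(S1)] $C_d$ is safe.
\item[(S2)] If $A$ is safe, $A\leq A'$, and $\M_X\models A'(X)$ for every $A$-base $X$,
then $A'$ is safe.
\item[(S3)] A $d$-extender that is the pointwise union of a chain of safe ones is safe.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{onelevel}
If $A$ is a safe $d$-extender and $X$ is an $A$-base, then $A(X)$ is true, and
$\M_{A(X)}$ agrees with $\M_X$ on $L_{d+1}$.
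\end{lemma}

\begin{proof}
The consequences of $A(X)$ in $L_d$ are just the members of $X$, so the agreement follows
from \eqref{local}. It remains to show $\M_X\models A(X)$, by induction on the safety of
$A$. For (S1), use that $X$ is true. For (S2), a base for the larger extender is a base
for the smaller. For (S3), $X$ is a base for every member of the chain.
\end{proof}

\begin{definition}
For a $(d+1)$-extender $A$ and a $d$-extender $E$, let $(A*E)(X)$ be the least
$A$-closed subset of $L_{d+1}$ containing $E(X)$.
\end{definition}

This set is the union of the finite iterates of $Y\mapsto A(Y)\cap L_{d+1}$, starting
from $E(X)$. Hence $A*E$ is a $d$-extender.

\begin{lemma}
\label{descent}
(The Descent Lemma)
If $A$ is a safe $(d+1)$-extender, then $A*E$ is safe for every safe $d$-extender $E$.
\end{lemma}

\begin{proof}
We use induction on the safety of $A$, treating all $E$ at once.

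\case{(S1)} We have $C_{d+1}*E=E$.

\case{(S2)} Suppose the lemma holds for $A$, that $A\leq A'$, and that
$\M_Y\models A'(Y)$ for every $A$-base $Y$. Given a safe $E$, define $d$-extenders
$E_0\leq E'_0\leq E_1\leq E'_1\leq\cdots$ by
\[
E_0=A*E,\qquad E'_m(X)=A'(E_m(X))\cap L_{d+1},\qquad E_{m+1}=A*E'_m.
\]
By the induction hypothesis, $E_0$ is safe. Suppose $E_m$ is safe. Let $X$ be an
$E_m$-base and put $Y=E_m(X)$, which is r.e.~and $A$-closed by construction. Then:
\begin{align*}
&Y\mbox{ is an $A$-base}
 &&\mbox{($Y$ is true by Lemma \ref{onelevel})}\\
&\M_Y\models A'(Y)
 &&\mbox{(Assumption on $A'$)}\\
&\M_X\models E'_m(X).
 &&\mbox{($\M_X$ and $\M_Y$ agree on $L_{d+1}$ by Lemma \ref{onelevel})}
\end{align*}
So $E'_m$ is safe by (S2), and $E_{m+1}$ is safe by the induction hypothesis.

For any $X$, the set $\bigcup_mE_m(X)$ is $A'$-closed, because
$A'(E_m(X))\cap L_{d+1}\subseteq E_{m+1}(X)$. Any $A'$-closed set containing $E(X)$ is
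also $A$-closed, so by induction on $m$ it contains every $E_m(X)$.
Thus $A'*E=\bigcup_mE_m$, which is safe by (S3).

\case{(S3)} Suppose $A$ is the union of a chain of extenders $A_t$ for which the lemma
holds. The $A_t*E$ form a chain of safe extenders, all $\leq A*E$.
The set $Y=\bigcup_t(A_t*E)(X)$ is $A$-closed. Indeed, if $\phi\in A(Y)\cap L_{d+1}$,
then for some single $t$ we have $\phi\in A_t(\Delta)$ with $\Delta\subseteq(A_t*E)(X)$
finite, and so $\phi\in(A_t*E)(X)$. Thus $A*E=\bigcup_t(A_t*E)$, which is safe by (S3).
\end{proof}

We now return to rules, which act on all depths at once.

\begin{definition}
For an r.e.~set $R$ of rules, let $R^d$ be the $d$-extender $R^d(X)=R(X)\cap L_{d+1}$.
A set $R$ of rules is \emph{safe} if it is r.e.~and every $R^d$ is safe.
\end{definition}

For $X\subseteq L_d$, the least $R^{d+1}$-closed set containing $X$ is
$R(X)\cap L_{d+1}$. Therefore
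\begin{equation}
\label{down}
R^d=R^{d+1}*C_d.
\end{equation}

\begin{lemma}
\label{alllevels}
(Compare Lemma \ref{onelevel})
If $R$ is safe and $X$ is an $R^d$-base, then $R(X)$ is true, and $\M_{R(X)}$ agrees
with $\M_X$ on $L_{d+1}$.
\end{lemma}

\begin{proof}
Let $Z=R(X)$, and for $e\geq d$ let $Z_e=Z\cap L_e$, so that $Z_d=X$.
Since $X\subseteq Z_e\subseteq Z$, we have $R(Z_e)=Z$. Hence the r.e.~set $Z_e$ is
$R^e$-closed and $R^e(Z_e)=Z_{e+1}$. By Lemma \ref{onelevel} and induction on $e$, every
$Z_e$ is true. By \eqref{local}, $\M_Z$ agrees with $\M_{Z_e}$ on $L_{e+1}$ for every
$e\geq d$. Both claims follow.
\end{proof}

\begin{lemma}
\label{onerule}
If $R$ is safe and $\Delta/\phi$ is justified by $R$, then $S=R\cup\{\Delta/\phi\}$ is safe.
\end{lemma}

\begin{proof}
By \eqref{down} and Lemma \ref{descent}, if $S^{d+1}$ is safe then so is $S^d$.
So it is enough to show that $S^d$ is safe when $d$ is so large that
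$\Delta\cup\{\phi\}\subseteq L_{d+1}$. Define a $(d+1)$-extender $A$, with
$R^{d+1}\leq A\leq S^{d+1}$, by
\[
A(Y)=
\begin{cases}
\Cn(R(Y)\cup\{\phi\})\cap L_{d+2}&\mbox{if }\Delta\subseteq Y,\\
R(Y)\cap L_{d+2}&\mbox{otherwise.}
\end{cases}
\]
Let $Y$ be an $R^{d+1}$-base. The r.e.~$R$-closed theory $Z=R(Y)$ is true by Lemma
\ref{alllevels}. Since the rule is justified, $\M_Z\models\phi$ if $\Delta\subseteq Y$.
In either case $\M_Z\models A(Y)$, and so $\M_Y\models A(Y)$ by the same lemma.
Thus $A$ is safe by (S2).

Next, let $Y$ be any $A$-closed set, so that $R(Y)\cap L_{d+1}=Y$. If
$\Delta\subseteq R(Y)$, then $\Delta\subseteq Y$, whence $\phi\in A(Y)\cap L_{d+1}=Y$.
This shows $S(Y)=R(Y)$, so $Y$ is $S^{d+1}$-closed. As $A\leq S^{d+1}$, these two
extenders have the same closed sets. By \eqref{down}, $S^d=A*C_d$, which is safe by
Lemma \ref{descent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iteration}]
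The empty set of rules is safe by (S1). If the union of a chain of safe sets $R_t$ is
r.e., it is safe by (S3), since $(\bigcup_tR_t)(X)=\bigcup_tR_t(X)$ by compactness.
These remarks handle the zero and limit steps of an induction showing that every
$R_{<\alpha}$ is safe. For the successor step, add the countably many rules of rank
$\alpha$ to $R_{<\alpha}$ one at a time. A rule justified by a set is justified by any
larger set, so each finite stage is safe by Lemma \ref{onerule}. The union of the stages
is the r.e.~set $R_{<\alpha+1}$, which is therefore safe.

Taking $\alpha$ above all ranks, $R$ is safe. Since $\emptyset$ is an $R^0$-base,
$R(\emptyset)$ is true by Lemma \ref{alllevels}.
\end{proof}

\section{The Consistency Result}

We can now carry out the third step from the introduction. By Lemma \ref{ranking}, the
following theorem applies to every stratifiable-r.e.-generic $\T^0$, and for such $\T^0$
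it is exactly the Second Consistency Result of \cite{alexander}.

\begin{theorem}
\label{main}
Let $\prec$ be an r.e.~well-founded strict partial order on $\omega$, and let $\T^0$ be
ranked-generic. For $n\in\N$, let $\T(n)=(T_i(n))_{i\in\omega}$, where $T_i(n)$ is the
least $K_i$-closed theory that includes:
\begin{enumerate}
\item $T^0_i$.
\item Assigned Validity, $i$-Validity and $i$-Deduction.
\item $j$-Truth, for all $j\preceq i$.
\item $\forall x(K_j\phi\leftrightarrow
\langle\overline{\ulcorner\phi\urcorner},\overline j,x\rangle\in W_{\overline n})$,
for all $j\prec i$ and all $\phi$ with $\FV(\phi)\subseteq\{x\}$.
\end{enumerate}
Then $\T(n)$ is true for some $n$.
\end{theorem}

\begin{proof}
The relation $T_j(n)\models\phi$ is r.e.~in $j,n,\phi$. So the Recursion Theorem gives an
$n$ with
\[
W_n=\{\langle\ulcorner\phi\urcorner,j,m\rangle\,:\,
\FV(\phi)\subseteq\{x\}\mbox{ and }T_j(n)\models\phi(x|\overline m)\},
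\]
where $\phi(x|\overline m)$ is $\phi$ with $\overline m$ put for $x$.
Write $\T$ for $\T(n)$ and $T_i$ for $T_i(n)$.
Call a normal r.e.~family $\B\supseteq\T^0$ \emph{$i$-correct} if $B_k=\Cn(T_k)$ for
all $k\preceq i$. We will prove by $\prec$-induction on $i$:
\begin{quote}
($*$) $\M_\B\models B_i$ for every $i$-correct family $\B$.
\end{quote}
This suffices. By Lemma \ref{basic} (part 4), the family $(\Cn(T_k))_{k\in\omega}$ is
$i$-correct for every $i$, and its structure is $\M_\T$.

Assume ($*$) for all $j\prec i$, and let $\B$ be $i$-correct. We apply Section
\ref{descentsection} to $i$ and the theories $B_k$ ($k\neq i$). Let $R$ consist of the
following rules, where $\lambda$ exceeds all the other ranks shown. A rule listed more
than once receives the least of its listed ranks.
\begin{center}
\begin{tabular}{cl}
Rank & Rules\\
\hline
$0$ & $\{\phi\}/K_i\phi$ for all sentences $\phi$; Assigned Validity; $i$-Deduction;
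$i$-Truth; line 4\\
$1$ & $i$-Validity\\
$2+\alpha$ & the members of $T^0_i$ of rank $\alpha$\\
$\lambda$ & $j$-Truth, for all $j\prec i$
\end{tabular}
\end{center}
Each $R_{<\beta}$ is a finite union of r.e.~sets, so this is a ranking. Also
$R(\emptyset)=\Cn(T_i)=B_i$, because $\Cn(T_i)$ is $K_i$-closed. So ($*$) will follow
from Theorem \ref{iteration} once the rules are justified.
Let $\Delta/\sigma$ have rank $\beta$, and let $Z\supseteq\Delta$ be true, r.e.~and
$R_{<\beta}$-closed. Let $\B'$ be $\B$ with $Z$ in place $i$, so that $\M_Z=\M_{\B'}$.
Note that $\B'$ is r.e., and is normal if $\beta\geq2$. We must show $\M_Z\models\sigma$.

\case1 $\beta=0$. For the rule $\{\phi\}/K_i\phi$ we have $\phi\in Z$, so
$\M_Z\models K_i\phi$. Assigned Validity, $i$-Deduction and $i$-Truth hold by Lemma
\ref{basic} (parts 1 and 3), since $Z$ is true. Line 4 holds by the choice of $n$, since
$B'_j=\Cn(T_j)$ for $j\prec i$.

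\case2 $\beta=1$. Then $Z$ contains Assigned Validity, so Lemma \ref{basic} (part 2) applies.

\case3 $\beta=2+\alpha$ and $\sigma\in T^0_i$ has rank $\alpha$. Then
$B'_i\supseteq(T^0_i)_{<\alpha}$ and $B'_k\supseteq T^0_k$ for $k\neq i$, so Definition
\ref{rankedgeneric} applies.

\case4 $\beta=\lambda$ and $\sigma$ is an instance of $j$-Truth with $j\prec i$.
Then $Z\supseteq T^0_i$. Every $k\preceq j$ satisfies $k\prec i$, so $\B'$ is
$j$-correct. By the induction hypothesis $\M_{\B'}\models B'_j$, and Lemma \ref{basic}
(part 3) applies.
\end{proof}

The examples of background axioms in \cite[Section 7]{alexander} carry two restrictions.
The theory $T^0_i$ receives only a modified form of $j$-Deduction when $i\prec j$, and
it receives the sentences $K_j\phi$ ($\phi\in T^0_j$) only when $j\preceq i$.
We end by observing that the consistency result needs neither restriction.

\begin{corollary}
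\label{common}
Let $G$ consist of Peano arithmetic with induction for all $\Lang$-formulas, Assigned
Validity, and, for every $j$, the schemas $j$-Validity, $j$-Deduction,
\[
\ucl{K_j\phi\rightarrow K_jK_j\phi},\qquad\mbox{and}\qquad
\ucl{\exists e\forall x(K_j\phi\leftrightarrow x\in W_e)}\quad(e\notin\FV(\phi)).
\]
Let every $T^0_i$ consist of all sentences $K_{j_1}\cdots K_{j_m}\sigma$ with $m\geq0$
and $\sigma\in G$. Then $\T^0$ is ranked-generic, so Theorem \ref{main} applies to it.
\end{corollary}

\begin{proof}
Rank each sentence by the least possible $m$. Let $\B$ be normal and r.e.
Then $\M_\B$ satisfies induction by \eqref{subst}, the validity and deduction schemas by
Lemma \ref{basic}, the first displayed schema because $B_j=\Cn(B_j)$ is $K_j$-closed,
and the second because $B_j$ is r.e. So $\M_\B\models G$.
A member of $T^0_i$ of positive rank is $K_j\tau$ for some $\tau\in T^0_i=T^0_j$ of
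smaller rank. For $\B$ as in Definition \ref{rankedgeneric} we have $\tau\in B_j$,
whether or not $j=i$, and so $\M_\B\models K_j\tau$.
\end{proof}

Reading $K_0$ as knowledge, the resulting theory $T_0$ has a standard model and includes
Epistemic Arithmetic together with Reinhardt's Strong Mechanistic Thesis,
$K_0\,\ucl{\exists e\forall x(K_0\phi\leftrightarrow x\in W_e)}$.
This recovers the consistency theorem of \cite{carlson2000} with no use of superscripts.

\end{document}
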